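\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title{Moments of elliptic integrals and binary theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogers, Wan and Zucker expressed two moments of $K'^3$ in terms of $\Gamma(\frac14)$ by recognizing the attached cusp forms as binary theta series. We find all real $\alpha,\beta$ and all integers $n\ge1$ for which the form attached to $\int_0^1k^\alpha k'^\beta K'^n\,\d k$ is a sum of binary theta series. The powers that occur are $n=1,2,3,5,7,11$. Each of these moments reduces to Gamma values, and we give explicit closed forms for $n=2,3,5,7$ and $11$.
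\end{abstract}

\maketitle

\section{Introduction}

For a modulus $0<k<1$, put $k'=\sqrt{1-k^2}$ and
\[
K=K(k)=\int_0^{\pi/2}\frac{\d t}{\sqrt{1-k^2\sin^2t}},\qquad K'=K(k').
\]
Rogers, Wan and Zucker \cite{rwz} proved that
\begin{equation}\label{rwz}
\int_0^1K'^3\,\d k=\frac{\Gamma^8(\frac14)}{128\pi^2},\qquad
\int_0^1\frac{K'^3}{k^{1/2}k'^{3/2}}\,\d k=\frac{3\Gamma^8(\frac14)}{32\sqrt2\,\pi^2}.
\end{equation}
The first formula had been conjectured by Wan \cite{wan}, and Zhou \cite{zhou} proved it independently within a family of integrals of Legendre functions. The proof in \cite{rwz} rests on a coincidence: each integral is a critical $L$-value of a cusp form which happens to be a binary theta series.

Wan and Zucker \cite{wz} reached all odd powers of $K$ by starting from a theta series. Their integrands contain algebraic factors which become more complicated as the power grows. They also evaluated one more monomial moment, that of $k^{1/4}k'^{1/2}K^3$. Li, Long and Tu \cite{llt} computed related $L$-values, and Bao \cite{bao} recently determined the period polynomials of the forms behind \eqref{rwz}.

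In the first part of this paper we decide exactly when the coincidence occurs for a monomial moment
\[
\int_0^1k^\alpha k'^\beta K'^n\,\d k,\qquad \alpha,\beta\in\mathbb R,\quad n\ge1.
\]
We allow sums of theta series from different fields. By Theorem \ref{main}, the number of pairs $(\alpha,\beta)$ is $10,49,10,3,4$ for $n=2,3,5,7,11$ respectively, and there are none for any other $n\ge2$. All of these moments reduce to Gamma values (Theorem \ref{gamma}). In the second part we compute some of them, for instance
\[
\int_0^1k^{4/3}k'^{1/3}K'^5\,\d k=\frac{3^{13/4}(2-\sqrt3)^2\,\Gamma^{18}(\frac13)}{2^{77/6}\,\pi^6},
\]
and a moment of the highest possible power $K'^{11}$ (Theorem \ref{closed}). We also obtain five infinite families of cubic moments (Theorem \ref{families}).

The forms involved are products of powers of the three Jacobi theta constants. For eta quotients, the classification is due to Serre \cite{serre} when the three exponents are equal, and to Serre and Gordon--Robins \cite{gr} when two are equal. Many theta expansions of eta quotients are recorded in \cite{hmy,kohler}, and we claim no novelty for the individual expansions below. Our contributions are the completeness of the list for three independent exponents, and the evaluation of the moments. The completeness proof does not use the earlier classifications.

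\section{Critical $L$-values and theta products}

Put $X=e^{\pi i\tau/24}$, and let $\theta_2,\theta_3,\theta_4$ be the theta constants with nome $X^{24}$. For real $a,b,c$ with $a+b+c=12w$, set $d=(c-b)/3$ and
\begin{equation}\label{fdef}
f_{a,b,c}=2^{-a/6}\theta_2^{a/6}\theta_4^{b/6}\theta_3^{c/6}
=X^a\Bigl(1+dX^{24}+\Bigl(\frac{d^2+a}2-4w\Bigr)X^{48}+\cdots\Bigr).
\end{equation}
This is a form of weight $w$ on $\Gamma(2)$. Suppose that $a,b>0$ and that $n=w-2$ is a positive integer. At $\tau=iy$ with $y=K'/K$ we have
\[
\theta_3^2=\frac{2K}\pi,\qquad \theta_2^2=k\theta_3^2,\qquad \theta_4^2=k'\theta_3^2,\qquad \d y=-\frac{\pi\,\d k}{2kk'^2K^2}.
\]
Hence, for $0\le j\le n$,
\begin{equation}\label{moment}
\begin{split}
M_j(a,b,c):=&\int_0^1k^{a/12-1}k'^{\,b/12-2}K^{n-j}K'^j\,\d k\\
=&\ 2^{a/6}\Bigl(\frac\pi2\Bigr)^{n+1}\int_0^\infty f_{a,b,c}(iy)\,y^j\,\d y.
\end{split}
\end{equation}
If $f_{a,b,c}=\sum C(m)X^m$ is a cusp form, the last integral is $j!\,(24/\pi)^{j+1}$ times the critical value at $s=j+1$ of $\sum C(m)m^{-s}$. The integrals in \eqref{rwz} are $M_3(12,24,24)$ and $M_3(6,6,48)$.

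A \emph{binary theta series} of weight $w\ge2$ is a series
\begin{equation}\label{theta}
\Theta_w(\phi)=\sum_{x\in F}\phi(x)\,x^{w-1}e^{\pi i\tau t|x|^2}.
\end{equation}
Here $F=\Q(\sqrt{-D})$ is imaginary quadratic, $t$ is a positive rational number, and $\phi$ is supported on a lattice in $F$ and periodic under a sublattice. Such a series is a cusp form on a congruence subgroup. We say that a finite sum of them is \emph{of theta type}. Nonzero sums belonging to different fields are linearly independent, because a newform of weight at least 2 has complex multiplication by at most one field.

The forms of theta type from a given field are stable under $GL_2^+(\Q)$. The group $SL_2(\Z)$ permutes the indices of $f_{a,b,c}$ up to constant factors, and Landen's transformation gives $f_{2a,b,b}(\tau/2)=f_{a,2b,a}(\tau)$. So being of theta type, and the fields involved, are unaffected by permutations and by the exchange
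\begin{equation}\label{landen}
(a,a,2b)\longleftrightarrow(b,b,2a).
\end{equation}

\begin{theorem}\label{main}
Let $w\ge3$ be an integer, and let $a,b,c$ be real numbers with sum $12w$. Then $f_{a,b,c}$ is of theta type if and only if a permutation of $(a,b,c)$ appears in the following table, where $m$ is an integer. The last column gives the fields $\Q(\sqrt{-D})$ that are used.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|}\hline
w&(a,b,c)&D\\ \hline\hline
3&(m,m,36-2m),\ 1\le m\le17&\text{at most}\\
&(m,m+24,12-2m),\ 1\le m\le5&\text{two of}\\
&(3,9,24),\ (5,11,20),\ (4,13,19)&1,2,3,6\\
&(25,7,4),\ (1,31,4),\ (1,7,28)&\\ \hline
4&(16,16,16),\ (8,8,32),\ (7,13,28)&3\\ \hline
5&(m,m,60-2m),\ m=6,10,13,15,17,20,24&1\\
&(m,m,60-2m),\ m=3,27&1,2\\
&(m,m,60-2m),\ m=2,4,26,28&1,3\\
&(m,m,60-2m),\ m=1,5,25,29&1,6\\ \hline
7&(28,28,28),\ (14,14,56),\ (13,19,52)&3\\ \hline
9&(27,27,54)&1,2\\ \hline
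13&(52,52,52),\ (26,26,104)&1,3\\ \hline
\end{array}
\]
\end{theorem}

The proof occupies Sections \ref{s-exp} and \ref{s-proof}. Let $K_D$ be the value of $K$ at the singular modulus with $K'/K=\sqrt D$. It is classical \cite[Ch.~9]{agm} that
\begin{equation}\label{singular}
K_1=\frac{\Gamma^2(\frac14)}{4\sqrt\pi},\qquad
K_2=\frac{\sqrt{1+\sqrt2}\;\Gamma(\frac18)\Gamma(\frac38)}{2^{13/4}\sqrt\pi},\qquad
K_3=\frac{3^{1/4}\Gamma^3(\frac13)}{2^{7/3}\pi},
\end{equation}
and that $K_6^2$ is an algebraic multiple of $\Gamma(\frac1{24})\Gamma(\frac5{24})\Gamma(\frac7{24})\Gamma(\frac{11}{24})/\pi$.

\begin{theorem}\label{gamma}
For every permutation $(a,b,c)$ of a triple in the table and every $0\le j\le n$, the moment $M_j(a,b,c)$ is a linear combination, with algebraic coefficients, of the numbers $K_D^{n+1}$ for the listed $D$.
\end{theorem}

\begin{proof}
As $f_{a,b,c}$ has rational coefficients, linear algebra lets us take the functions $\phi$ in its expansion to have algebraic values. Damerell's theorem \cite{damerell}, \cite[Ch.~VIII]{weil} states that for such $\phi$ and each integer $1\le s\le w-1$, the analytic continuation of $\sum_{x\ne0}\phi(x)x^{w-1}|x|^{-2s}$ is an algebraic multiple of $\pi^{s-w+1}K_D^{w-1}$. When $s=j+1$, the powers of $\pi$ cancel in \eqref{moment}.
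\end{proof}

\section{The theta expansions}\label{s-exp}

We first show that every triple in the table is of theta type. For a form on $\Gamma(2)$ with character, we measure the order at each of the three cusps by the least exponent of $X$, so that $f_{a,b,c}$ has orders $a,b,c$. By the valence formula, the orders of a nonzero holomorphic form of weight $w$ have sum at most $12w$. If equality holds, the form is a multiple of the corresponding $f_{a,b,c}$.

The triples
\[
(6,0,0),\ (3,3,0),\ (2,2,2),\ (4,1,1);\qquad (6,6,6),\ (12,3,3),\ (2,8,8),\ (16,1,1)
\]
and their permutations give the classical unary theta series of weights $\frac12$ and $\frac32$; see \cite{kohler,lo}. Explicitly, with $r$ running over $\Z$,
\begin{align*}
f_{0,6,0}&=\sum(-1)^rX^{24r^2},& f_{3,0,3}&=\sum X^{3(4r+1)^2},\\
f_{1,4,1}&=\sum(-1)^rX^{(6r+1)^2},& f_{3,12,3}&=\sum(4r+1)X^{3(4r+1)^2},\\
f_{1,16,1}&=\sum(6r+1)X^{(6r+1)^2},& f_{8,2,8}&=\sum(-1)^r(3r+1)X^{8(3r+1)^2}.
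\end{align*}
The others follow by Landen's transformation, and by interchanging $b$ and $c$, which changes the sign of $X^{24}$ in $X^{-a}f_{a,b,c}$.

Write two of these series as $u=\sum\alpha(r)r^eX^{sr^2}$ and $v=\sum\beta(l)l^{e'}X^{s'l^2}$, where the periodic functions $\alpha,\beta$ have parities $e,e'\in\{0,1\}$. For $w=1+e+e'+2h$ put
\[
[u,v]_w=\sum_{r,l}\alpha(r)\beta(l)\bigl(r\sqrt s+l\sqrt{-s'}\bigr)^{w-1}X^{sr^2+s'l^2}.
\]
This is a binary theta series for $\Q(\sqrt{-ss'})$. The binomial theorem shows that it is a nonzero constant times the $h$th Rankin--Cohen bracket of $u$ and $v$ (see \cite[\S5.2]{zagier} for these brackets). It therefore has the character of $uv$, and its expansions at the other cusps are found by permuting the indices of $u$ and $v$ simultaneously.

If $u=\sum u_rX^r$ and $v=\sum v_lX^l$ both have weight $\frac12$, the constant depends only on $h$, and
\[
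[u,v]_{2h+1}=\sum u_rv_lP_h(r,l)X^{r+l},\qquad P_h(r,l)=\re\bigl(\sqrt r+\sqrt{-l}\bigr)^{2h}.
\]
In that case $[u,v]_{2h+1}/(uv)$ takes the value $P_h(r,l)$ at a cusp where $u,v$ have orders $r,l$. We shall use four pairs of such brackets, with the weight suppressed:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|c|c|}\hline
&&uv&D\\ \hline
U_2=[f_{1,1,4},f_{1,1,4}]&V_2=[f_{2,2,2},f_{0,0,6}]&f_{2,2,8}&1,\ 3\\
U_3=[f_{3,0,3},f_{0,3,3}]&V_3=[f_{3,3,0},f_{0,0,6}]&f_{3,3,6}&1,\ 2\\
U_5=[f_{4,1,1},f_{1,4,1}]&V_5=[f_{3,3,0},f_{2,2,2}]&f_{5,5,2}&1,\ 6\\
U_*=[f_{1,4,1},f_{0,3,3}]&V_*=[f_{1,1,4},f_{0,6,0}]&f_{1,7,4}&3,\ 6\\ \hline
\end{array}
\]
Every bracket used in the rest of this section has a visibly nonzero leading coefficient at the first cusp.

\smallskip
\emph{Weight 3.} Products of two series of weight $\frac32$ give $(3,9,24)$, $(5,11,20)$, $(4,13,19)$, and $(m,m,36-2m)$ for $m\ne1,3,5,8,13$. Since $P_1(1,1)=0$, the bracket $U_5$ gives $m=5$, and \eqref{landen} gives $m=1,3,8,13$.

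The space $f_{m,m,12-2m}M_2(\Gamma(2))$ is two-dimensional. For $m=1,2,3$ it is spanned by $f_{m,m,36-2m}$ and $[f_{m,m,6-2m},f_{0,0,6}]_3$, which have different orders at the third cusp. For $m=5$ we use $V_5$ as the second form. This gives $(m,m+24,12-2m)$, the case $m=4$ being covered already. Finally $U_*$ and $V_*$ span $f_{1,7,4}M_2(\Gamma(2))$, which gives the last three triples.

\smallskip
\emph{Weight 4.} The form $f_{16,16,16}=\eta^8$ is a classical theta series for $\Q(\sqrt{-3})$ \cite{serre}, and \eqref{landen} gives $(8,8,32)$. Since $\im(1+\sqrt{-3})^3=0$, the bracket $[f_{4,1,1},f_{3,12,3}]_4$ has orders $7,13,28$.

\smallskip
\emph{Weight 5.} The bracket $[f_{0,0,6},f_{0,0,6}]_5$ gives $m=24$. Since $\im(1+i)^4=0$, the brackets
\[
[f_{2,8,8},f_{8,2,8}]_5,\qquad[f_{12,3,3},f_{3,12,3}]_5,\qquad[f_{16,1,1},f_{1,16,1}]_5
\]
give $m=10,15,17$. For $m=2,3,5$ and even $h$, the quotients of $U_m$ and $V_m$ by $f_{m,m,12-2m}$ are invariant in weight $2h$ under $S\colon\tau\mapsto-1/\tau$. For $h=2$ they must span the same space as $\theta_3^8$ and $\theta_2^4\theta_4^4$. This gives $m=2,3,5,26,27,29$. The exchange \eqref{landen} sends $m$ to $30-m$ and supplies the rest.

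\smallskip
\emph{Weight 7.} At the third cusp, $[f_{6,6,6},f_{8,8,2}]_7$ has exponents $\equiv8\pmod{48}$, and the exponent 8 is absent because $\im(\sqrt3+i)^6=0$. This gives $(14,14,56)$ and hence $(28,28,28)$.

At the third cusp, $[f_{12,3,3},f_{1,16,1}]_7$ becomes the bracket of $X^3+3X^{27}+\cdots$ and $X-5X^{25}+\cdots$. Its coefficients at $X^4$ and $X^{28}$ are multiples of
\[
\im(\sqrt3+i)^6\quad\text{and}\quad\im\bigl((3\sqrt3+i)^6-(\sqrt3+5i)^6\bigr).
\]
Both vanish, as $\sqrt3+5i=e^{\pi i/3}(3\sqrt3+i)$. This gives $(13,19,52)$.

\smallskip
\emph{Weights 9 and 13.} We have $P_4(3,3)=P_4(0,6)$, so in weight 9 the difference $U_3-V_3$ has orders $27,27,54$.

In weight 13 we have $P_6(1,1)=-P_6(2,0)$ and $P_6(4,4)=-P_6(2,6)$, so the leading terms of $U_2+V_2$ cancel at every cusp. At the third cusp the exponents are $\equiv8\pmod{48}$. The coefficient of $X^{56}$ there is proportional to $P_6(2,54)-P_6(50,6)$, which vanishes because $1+3\sqrt{-3}=e^{\pi i/3}(5+\sqrt{-3})$. This gives $(26,26,104)$ and hence $(52,52,52)$.

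\section{Proof that the list is complete}\label{s-proof}

Suppose that $f=f_{a,b,c}$ is of theta type. Then $a,b,c>0$. The main point will be that the contribution of each field has a support which does not depend on the weight. A large weight therefore forces cancellation between different fields, and we show that little cancellation is possible.

\subsection{Local analysis}
Let $\chi$ be the character of $f$ on $\Gamma(2)$. Since $f$ has a congruence level, $\chi=\prod\chi_p$. Here $\chi_p$ is a character of $SL_2(\Z_p)$ for odd $p$, and $\chi_2$ is a character of the principal congruence subgroup of level 2 in $SL_2(\Z_2)$.

Let $T$ be the translation by 1. Conjugation by $\operatorname{diag}(r,1/r)$ gives $\chi_p(T^2)^{r^2-1}=1$ for all $r\in\Z_p^\times$. Thus $\chi_2(T^2)^8=\chi_3(T^2)^3=1$, and $\chi_p=1$ for $p\ge5$. Now $\chi(T^2)=e^{2\pi ia/24}$, and permuting the indices does not change $\chi_3$. It follows that $a,b,c$ are integers with a common residue $\delta\in\{1,2,3\}$ modulo 3.

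Put $\Sigma=\{2\}$ if $\delta=3$, and $\Sigma=\{2,3\}$ otherwise. Then $\chi_p=1$ for $p\notin\Sigma$. For a field $F$, let $\mu$ be its group of roots of unity, and let $R$ be its ring of integers with the primes in $\Sigma$ inverted. We write $F_p=F\otimes\Q_p$, with norm $N$, maximal order $\cO$ and norm-one group $F_p^1$.

We use the following standard facts about the Weil representation \cite{weil2}, \cite[\S4.8]{bump}. Let $Q=tN$, and let $B$ be the bilinear form with $B(x,x)=Q(x)$. The functions $\phi$ in \eqref{theta} form the restricted tensor product of the Schwartz spaces of the $F_p$. The group $SL_2(\Z_p)$ acts smoothly on the $p$th factor, and $\Theta_w(\phi)|\gamma=\Theta_w(\phi|\gamma)$ for $\gamma\in SL_2(\Z)$. The action is independent of $w$ and commutes with the orthogonal group of $Q$. The matrix $T^2$ multiplies by $e^{2\pi iQ(x)}$, diagonal matrices act as dilations up to sign, and $S$ is a multiple of the Fourier transform for $B$.

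A $\chi_p$-eigenfunction $\phi_p$ therefore satisfies
\begin{equation}\label{support}
\operatorname{supp}\phi_p\subset Y_a,\quad\operatorname{supp}\hat\phi_p\subset Y_b,\qquad Y_m:=\{x\in F_p:Q(x)\in m/24+\Z_p\}.
\end{equation}
If $F_p$ is a field, the sets $Y_m$ are compact. The space $E_p$ of these eigenfunctions then satisfies
\begin{equation}\label{uncertainty}
\dim E_p\le\vol(Y_a)\vol(Y_b)
\end{equation}
for the self-dual measure. Indeed, as in \cite{ds}, the right side is the squared Hilbert--Schmidt norm of the truncated Fourier transform $L^2(Y_a)\to L^2(Y_b)$, which is isometric on $E_p$.

\begin{lemma}\label{decomp}
Every form of theta type with weight $w$ and character $\chi$ is a sum of series
\[
\Theta_D=\sum_{x\in R}\phi(x)x^{w-1}X^{\delta|x|^2},\qquad \phi\in\bigotimes_{p\in\Sigma}E_p,\quad\phi(\zeta x)=\zeta^{1-w}\phi(x)\ \ (\zeta\in\mu),
\]
one for each $D$. Here $D\in\{1,2\}$ if $\delta=3$, and $D\in\{1,3,6\}$ otherwise. If $3\in\Sigma$, then $\dim E_3\le1$, and the elements of $E_3$ are even for $D=1$ and odd for $D=3$.
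\end{lemma}

\begin{proof}
After averaging over $\Gamma(2)$ against $\chi^{-1}$ and expanding, we may assume that each summand has $\phi=\bigotimes\phi_p$ with $0\ne\phi_p\in E_p$.

Let $p\notin\Sigma$, and suppose that $F_p$ is a field. By \eqref{support}, $\phi_p$ is supported on the fractional ideal $Y_0$ and periodic under its dual, which contains $Y_0$. Hence $Y_0$ is self-dual, $p$ is unramified, and $\phi_p$ is constant on $Y_0$.

If an odd prime $p$ splits, a partial Fourier transform turns the action into the linear action on functions on $\Q_p^2$. The invariants are spanned by the indicators of the lattices $p^j\Z_p^2$, which correspond to indicators of self-dual fractional ideals. No nontrivial character occurs, since each vector is fixed by a conjugate of $T$.

Thus $F$ is unramified outside $\Sigma$, and 3 does not split if $3\in\Sigma$. This gives the listed $D$. In each case no prime of $\Sigma$ splits, and $R$ is a principal ideal domain. Rescaling $x$, we make $\phi_p$ the indicator of $\cO$ for every $p\notin\Sigma$, and then $t$ is a unit outside $\Sigma$. We may still rescale by $R^\times$. Together with the condition $Y_a\ne\emptyset$ at 3, this lets us take $t=\delta/24$. Averaging over $\mu$ gives the condition on $\phi(\zeta x)$.

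At $p=3\in\Sigma$, the bound \eqref{uncertainty} is $16/9$ for $D=1$ and $4/3$ for $D=3,6$. For $D=1$, the map $-1$ is the commutator of multiplication by $i$ and conjugation, so it acts trivially on $E_3$. For $D=3$, $\phi_3$ is a function on the two classes $\pm1$ modulo $\sqrt{-3}$ with $\hat\phi_3(0)=0$, so it is odd.
\end{proof}

Order the indices so that $c$ has the largest 2-adic valuation. Since $4\mid a+b+c$, there are four types:
\[
\begin{array}{ll}
\text{I: } a,b\text{ odd},\ c\equiv2\ (4);&\text{II: } a,b\text{ odd},\ 4\mid c;\\
\text{III: } a\equiv b\equiv2\ (4),\ 4\mid c;\qquad&\text{IV: } 4\mid a,b,c.
\end{array}
\]
Call $\Theta_D$ \emph{unique} if the series allowed by Lemma \ref{decomp} for this $D$ form a one-dimensional space. Call it \emph{flat} if $|\phi_2|$ is constant on $Y_a$, and the same holds at the second cusp with $Y_b$.

\begin{lemma}\label{local}
Suppose that $\Theta_D\ne0$. Then $\phi$ is an eigenfunction of $\prod_{p\in\Sigma}F_p^1$, and the following hold.
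\begin{enumerate}
\item For $D=1$, the series is unique and flat. In type I, $w$ is odd if and only if $a\equiv b\pmod8$. Type II does not occur. In type III, $a\equiv b\pmod 8$. In type IV, $w$ is odd.
\item For $D=2,6$, the series is unique, and $a,b$ are odd.
\item For $D=3$, we are in one of these cases:
\begin{enumerate}
\item type II, $c\equiv4\pmod8$, and the series is unique;
\item type III, $8\mid c$, and the series is unique and flat;
\item type IV, $\delta=1$, $8\mid c$, $w$ is even, and the series is flat;
\item $a\equiv b\equiv c\equiv8\pmod{24}$;
\item $a\equiv b\equiv c\equiv4\pmod{24}$, and at each cusp $|\phi_2(x)|$ depends only on $N(x)$ modulo $16$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We work at $p=2$, where $Y_m=\{x:\delta N(x)\equiv m\bmod8\}$. After applying $T$, we may use \eqref{support} and \eqref{uncertainty} with $c$ in place of $b$. The arguments apply equally with $a$ and $b$ interchanged. By Lemma \ref{decomp}, $\mu$ acts on $\phi_2$ by a prescribed character. Whenever this determines $\phi_2$ up to a scalar, the eigenfunction property follows.

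(1) Rescale so that $Q$ is a unit times $N$, and put $\varpi=1+i$. Then $\cO$ is self-dual. If $8\mid m$ then $Y_m=\cO$, and otherwise $Y_m\subset\varpi^{v_2(m)-3}\cO^\times$.

In type I, the condition on $\hat\phi_2$ says that translations by $\varpi\cO$ multiply $\phi_2$ by prescribed signs. The set $Y_a/\varpi\cO$ is one $\mu$-orbit, because $(\cO/4)^\times$ has two orbits, distinguished by the norm modulo 8. In the other types the same holds with $\cO$ in place of $\varpi\cO$, because $\mu$ maps onto $(\cO/\varpi^3)^\times$. This proves uniqueness and flatness.

Norms of units are $1$ modulo 4. So odd $a,b$ are congruent modulo 4, which excludes type II. Likewise $c\equiv2a\pmod 8$ in type I, whence $12w\equiv4+b-a\pmod8$, and $a\equiv b\pmod8$ in type III. In type IV, $\phi_2$ is a function on $\varpi^{-1}\cO/\varpi\cO$. Thus $\phi$ is even and $w$ is odd.

(2) With the same scaling, $\vol(\cO)=2^{-1/2}$. Norms of units take two values modulo 8, equally often, and these values differ modulo 4. Hence $\vol(Y_m)\le2^{1/2}$ for odd $m$, and $\vol(Y_m)=2^{-1/2}$ for even $m$. Now apply \eqref{uncertainty}.

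(3) Keep $Q=\delta N/24$. The dual of $2^j\cO$ is $2^{4-j}\delta^{-1}\cO$. If $8\nmid m$, then $Y_m$ is empty unless $v_2(m)\equiv\delta-1\pmod2$. This excludes type I. It forces $\delta=1$ in type II, and $\delta=2$ and $8\mid c$ in type III.

If $8\mid c$, then $\phi_2$ has period $4\cO$. If $c\equiv4\pmod8$, it has period $8\cO$ and mean zero on each class modulo $4\cO$. The group $(\cO/4)^\times$ consists of two $\mu$-orbits, distinguished by the norm modulo 4.

In type II, a class modulo 4 which meets $Y_a$ does so in exactly two of its four subclasses modulo 8. So $8\mid c$ forces $\phi_2=0$, while $c\equiv4\pmod8$ leaves one parameter for each such class. These classes form one orbit, which gives (a). In type III, $Y_a/4\cO$ is one orbit, which gives (b).

In type IV, $\phi_2$ is a function on $2\cO/8\cO$. Since $F_2^1\subset\mu(1+4\cO)$, it is an eigenfunction. If $\delta=2$ we have (d). If $\delta=1$ and $8\mid c$, then $Y_a/4\cO$ is one orbit and $\phi_2$ is even. Thus $\phi$ is odd, and we have (c). What remains is (e).
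\end{proof}

Call $m>0$ a \emph{norm} for $D$ if $m=\delta|x|^2$ with $x\in R$. The next lemma applies at each cusp, since $\phi|\gamma$ is an eigenfunction together with $\phi$.

\begin{lemma}\label{coeff}
Let $\Theta_D=\sum C(m)X^m\ne0$. If $m=\delta|x|^2$ with $0\ne x\in R$, then
\begin{equation}\label{euler}
|C(m)|=\#\mu\cdot|\phi(x)|\,|x|^{w-1}\prod_{p\text{ split}}\bigl|1+z_p+\dots+z_p^{v_p(m/\delta)}\bigr|.
\end{equation}
Here $|z_p|=1$, some positive power of $z_p$ lies in $F$, and $z_p$ is not a root of unity. Moreover:
\begin{enumerate}
\item $C(m)\ne0$ if and only if $\phi(x)\ne0$.
\item Two norms have the same value of $|\phi(x)|$ if their ratio is the square of a unit in $\Z_p$ for each $p\in\Sigma$.
\item An odd order is less than $24$, and an order $\equiv2\pmod4$ is less than $48$.
\item If $C(m)\ne0$, $p\notin\Sigma$ and $v_p(m/\delta)=0$, then $|C(p^2m)|=p^{w-1}|C(m)|$ if and only if $p$ is inert.
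\end{enumerate}
\end{lemma}

\begin{proof}
For split $p$, let $\varpi_p$ generate a prime of $R$ above $p$. We may choose $x$ prime to all $\bar\varpi_p$. The elements of $R$ of modulus $|x|$ are then
\[
\zeta x\prod_p(\bar\varpi_p/\varpi_p)^{j_p},\qquad \zeta\in\mu,\quad0\le j_p\le v_p(m/\delta).
\]
The eigencharacter of $\phi$ has finite order. So \eqref{euler} holds, with $z_p$ equal to $(\bar\varpi_p/\varpi_p)^{w-1}$ times a root of unity. This proves (1).

Statement (2) holds because $\phi$ is an eigenfunction both of the groups $F_p^1$ and of the diagonal matrices. For (3), write the order as $2^jm_1$ if $\delta\ne3$, and as $3\cdot2^jm_1$ if $\delta=3$, with $m_1$ odd. Replace $m_1$ by its least positive residue modulo 24 or 8, respectively. Inspection of the four fields shows that the result is again a norm, so (1) and (2) apply. For (4), note that $|z|=|1+z+z^2|=1$ forces $z^4=1$.
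\end{proof}

The argument for (2) also shows that $|\phi_3|$ is constant on $Y_a$. So a flat series has the same nonzero $|\phi(x)|$ at all norms $m\equiv a\pmod{24}$.

\subsection{One field}
Suppose that $f=\Theta_D$. Let $w'\ge2$ satisfy $w'-1\equiv\pm(w-1)\pmod{\#\mu}$. Form the theta series of weight $w'$ from $\phi(x)$ or $\phi(\bar x)$, according to the sign. By Lemma \ref{coeff}(1) it has orders $a,b,c$, so the valence formula gives $w\le w'$. Hence either $w=3$, or $(D,w)$ is $(1,5)$, $(3,4)$ or $(3,7)$.

\smallskip
\emph{The case $w=3$.} If two indices are congruent modulo 24, the triple is in the table. Otherwise Lemma \ref{local} shows that $D\ne1$ and that $a,b$ are odd. They are then distinct norms below 24. For $D=2$ we get $\{a,b\}=\{3,9\}$, and for $D=6$ we get $\{1,7\}$ or $\{5,11\}$. For $D=3$ we also need $8\mid a+b$, and get $\{1,7\}$ or $\{13,19\}$.

\smallskip
\emph{The case $D=1$, $w=5$.} By Lemma \ref{local}(1), two indices are congruent modulo 24. Interchanging them preserves $\chi$, so by uniqueness they are equal. The triple is $(m,m,60-2m)$, where $m$ and $30-m$ are both norms. This leaves
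\[
\min(m,30-m)\in\{1,3,4,5,6,10,13,15\},
\]
and all of these triples are in the table.

\smallskip
\emph{The case $D=3$, $w=4$ or $7$.} No index equals 1 or 2. Otherwise Lemma \ref{coeff}(4) with $p=5$ would make a coefficient displayed in \eqref{fdef} equal to $\pm5^{w-1}$, although $|d|<4w$. Now consider the cases of Lemma \ref{local}(3).

In (a) we have $a,b\in\{7,13,19\}$ and $c\equiv4\pmod8$, which leaves $(7,13,28)$ and $(13,19,52)$. In (b), flatness gives $a=b=14$, so $c=56$. In (c) we have $w=4$ and $a=b\in\{4,16\}$. As 40 is not a norm, the triple is $(16,16,16)$. Case (d) gives $(8,8,32)$. In (e) each order is 4 or 28, which leaves $(28,28,28)$.

\subsection{Two fields}
Suppose now that at least two of the $\Theta_D$ are nonzero. Each index is congruent modulo 24 to a norm for each of these fields. Lemma \ref{local} then leaves only the following possibilities, up to order:
\[
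\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}\hline
D&1,2&1,6&1,3&3,6\\ \hline
(a,b,c)\bmod24&(3,3,6)&(1,1,10),\ (5,5,2)&(2,2,8),\ (4,4,4)&(1,7,4)\\ \hline
\end{array}
\]
Indeed, $a,b$ are odd if $D=2$ or $6$ occurs, and the common odd residues are $\{3\}$, $\{1,5\}$ and $\{1,7\}$ for the first, second and fourth pairs. The pair $1,3$ requires type III with $a\equiv b\equiv2\pmod{24}$, or type IV with $w$ odd.

So exactly two fields occur, and $w=2h+1$ is odd. For $h=1$, every positive triple in these classes is in the table, so assume that $h\ge2$.

We use two observations. First, suppose that $X^m$ occurs in one of the two series. If $X^m$ does not occur in the other, the order of $f$ is at most $m$. If some $p\notin\Sigma$ with $v_p(m/\delta)=0$ splits in exactly one of the fields, the order is at most $p^2m$, by Lemma \ref{coeff}(4).

Second, let $|\xi|=|\xi'|$, where $\xi,\xi'$ have positive powers in different imaginary quadratic fields and no positive power of $\xi$ is real. Then
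\begin{equation}\label{distinct}
|\re\xi|\ne|\re\xi'|.
\end{equation}
For otherwise $\xi'$ is $\pm\xi$ or $\pm\bar\xi$, and a power of $\xi$ lies in both fields.

\smallskip
\emph{The class $(4,4,4)$.} We claim that every nonzero $\Theta_1+\Theta_3$ with this character has order at most 52. This is clear if one summand vanishes, or if $X^{28}$ occurs in $\Theta_3$. Otherwise both series contain $X^4$ and $X^{52}$, and in each series $|\phi|$ is the same at these two exponents. Cancellation at both would give $|1+z_{13}|=|1+z'_{13}|$ for the two fields, contrary to \eqref{distinct}.

Thus $a,b,c\in\{4,28,52\}$. If $a=52$, the claim applied to $f_{52,b,c}-f_{52,c,b}$ gives $b=c$. The only surviving triple outside the table is $(52,28,28)$. Its permutations span $\eta^{14}M_2(\Gamma(2))$, an irreducible two-dimensional representation of $SL_2(\Z)$. Projection to the part with $D=1$ is equivariant and has rank at most 1, so it is zero. This contradicts $\Theta_1\ne0$.

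\smallskip
\emph{The class $(1,7,4)$.} By uniqueness, $f$ is a combination of $U_*$ and $V_*$. The prime 5 gives $a\le25$. We have $b\le55$, since 55 is a norm only for $D=6$, and it occurs by Lemma \ref{coeff}(2). At the third cusp, $U_*$ and $V_*$ are nonzero multiples of
\[
X^4-2P_h(4,3)X^{28}+\cdots\quad\text{and}\quad X^4-2P_h(1,6)X^{28}+\cdots.
\]
For the first expansion we used $P_h(25,3)+P_h(1,27)=2P_h(1,3)P_h(4,3)$. By \eqref{distinct}, $P_h(4,3)\ne P_h(1,6)$, so $c\le28$.

The values of $U_*/V_*$ at the three cusps are
\[
1,\qquad P_h(4,3)/P_h(1,6),\qquad\cos(2\pi h/3).
\]
If the leading terms cancel at one cusp, they cancel at another exactly when the two values agree. The first two values differ. This leaves $(25,7,28)$, $(1,31,28)$ and $(1,55,4)$ with $h=2$, and $(1,55,28)$ with $h=3$.

The last triple is impossible, since the first and third values agree when $h=3$. For $h=2$ the values are $1,-47,-\frac12$, which excludes the first two triples. The expansions at the second cusp are then proportional to $-47X^7+97X^{31}+\cdots$ and $X^7-239X^{31}+\cdots$, which excludes $(1,55,4)$.

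\smallskip
\emph{The classes $(m,m,12-2m)$ with $m=1,2,3,5$.} Both series are unique, and both have order $m$ at the first two cusps. The primes $7,5,3$, and the number 77, which is a norm only for $D=6$, give
\begin{equation}\label{bounds}
a,b\le49,\ 50,\ 27,\ 77\qquad\text{for }m=1,2,3,5\text{ respectively.}
\end{equation}
We need one refinement:
\begin{equation}\label{29}
a,b\le29\qquad\text{if $m=5$ and $h\in\{3,4,6\}$.}
\end{equation}
Indeed,
\begin{align*}
U_5&=P_h(4,1)X^5-P_h(4,25)X^{29}+\cdots,\\
V_5&=P_h(3,2)X^5-P_h(27,2)X^{29}+\cdots,
\end{align*}
and $P_h(r,l)\equiv2^{h-1}(r-l)^h\pmod{r+l}$. Cancellation of both terms would give $(-2)^hP_h(3,2)\equiv P_h(4,1)\pmod{29}$. For $h=3,4,6$ the left side is $17,26,5$ and the right side is $28,24,8$.

Suppose that $a\ne b$. We have $h\ne2$, since in weight 5 the forms of theta type in this class are spanned by $f_{m,m,60-2m}$ and $f_{m+24,m+24,12-2m}$, which have the same eigenvalue under $S$. By uniqueness, the two series making up $f$ are eigenvectors of $S$, and their eigenvalues must be opposite. So their leading terms cannot cancel at both of the first two cusps, and we may assume that $b=m$.

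The opposite eigenvalues also mean that their exponents at the third cusp lie in different classes modulo 48. Thus $c$ is the smaller of their two orders there, and this is $12-2m$. For odd $m$ this follows from Lemma \ref{coeff}(3), and for $m=2$ it follows from $P_h(2,6)\ne0$ applied to $V_2$. Therefore $a=24h+m\ge72+m$, contrary to \eqref{bounds} and \eqref{29}.

Hence $a=b$, and we can apply \eqref{landen}, which preserves the fields and the table. It exchanges the classes $m=1$ and $m=5$, preserves $m=3$, and sends $m=2$ to the class $(4,4,4)$ already treated. For $m=3$, \eqref{bounds} gives $a,c/2\in\{3,27\}$, and these triples are in the table.

For $m=5$, \eqref{bounds} gives $a\in\{5,29,53,77\}$ and $c\in\{2,50,98\}$, so $h$ is even. The values of $U_5/V_5$ at the first and third cusps are $P_h(4,1)/P_h(3,2)$ and $\pm1$. They differ by \eqref{distinct}, so $a=5$ or $c=2$. In view of \eqref{29}, only $(5,5,98)$ remains to be excluded. Here $h=4$, and at the third cusp $U_5$ and $V_5$ are multiples of
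\[
X^2-\bigl(5^8+2P_4(16,9)\bigr)X^{50}+\cdots,\qquad X^2-\bigl(5^8+2P_4(1,24)\bigr)X^{50}+\cdots.
\]
Since $P_4(16,9)=164833$ and $P_4(1,24)=-15647$, we get $c\le50$. This completes the proof of Theorem \ref{main}.\qed

\section{Lattice sums and closed forms}

The algebraic coefficients in Theorem \ref{gamma} can be computed from division values of elliptic functions. We do this for at least one moment of each possible power $n\ge2$.

\begin{theorem}\label{closed}
With $\varepsilon=1+\sqrt2$ and $K_1,K_2,K_3$ as in \eqref{singular}, we have
\begin{align}
\int_0^1\frac{K'^2\,\d k}{k^{5/12}k'^{11/12}}&=\frac{2^{2/3}}{\sqrt3}\bigl(7+6\sqrt2-2\sqrt3-2\sqrt6\bigr)\sqrt{3\sqrt2-2\sqrt3}\;K_3^3,\label{n2}\\
\int_0^1\frac{k'^{5/2}}{k^{3/4}}K'^3\,\d k&=128(2\sqrt2-1)\varepsilon^{-1/2}K_2^4+24\varepsilon^{3/2}K_1^4,\label{n3a}\\
\int_0^1\frac{k^{5/4}}{k'^{3/2}}K'^3\,\d k&=32(2\sqrt2-1)\varepsilon^{-1/2}K_2^4-6\varepsilon^{3/2}K_1^4,\label{n3b}\\
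\int_0^1k^{4/3}k'^{1/3}K'^5\,\d k&=2^{7/6}3^{7/4}(2-\sqrt3)^2K_3^6,\label{n5}\\
\int_0^1k^{5/4}k'^{5/2}K'^7\,\d k&=\frac{10240}7(37-22\sqrt2)\varepsilon^{-1/2}K_2^8\label{n7}\\
&\qquad-\frac{72}7(27+20\sqrt2)\varepsilon^{3/2}K_1^8,\notag\\
\int_0^1k^{10/3}k'^{7/3}K'^{11}\,\d k&=\frac{2^{7/6}3^{1/4}}{143}\Bigl(2025(22758+13139\sqrt3)K_3^{12}\label{n11}\\
&\hspace{6.5em}-448(17302+9991\sqrt3)K_1^{12}\Bigr).\notag
\end{align}
\end{theorem}

\begin{proof}
Put $\cM(g)=(\pi/2)^{n+1}\int_0^\infty g(iy)y^n\,\d y$, so that $M_n(a,b,c)=2^{a/6}\cM(f_{a,b,c})$. Consider a series
\[
g=\sum_{u,v\in\Z}(-1)^{u+v}x^{n+1}X^{s|x|^2},\qquad x=x_0+u\omega+iv\omega',
\]
with $\omega,\omega'>0$. For $n\ge2$, termwise integration gives the absolutely convergent lattice sum $\cM(g)=n!\,(12/s)^{n+1}\sum(-1)^{u+v}\bar x^{-n-1}$. By the partial fraction expansion of Jacobi's function $\ds$,
\begin{equation}\label{lattice}
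\cM(g)=(-1)^n\Bigl(\frac{24K}{s\omega}\Bigr)^{n+1}\ds^{(n)}\Bigl(\frac{2K\bar x_0}\omega\Bigr),\qquad\text{where }\frac{K'}K=\frac{\omega'}\omega.
\end{equation}
If the sign is $(-1)^v$, the same formula holds with $\cs$ in place of $\ds$.

We use the following series, each normalized to have leading coefficient 1. The sign is $(-1)^v$ for $B$ and $(-1)^{u+v}$ for the others.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|l|l|}\hline
&\text{bracket}&s&x&\cM\\ \hline
A&[f_{3,3,0},f_{0,3,3}]&3&1+4u+4iv&-(2K_1)^{n+1}y^{(n)}\\
B&[f_{3,0,3},f_{0,6,0}]&3&1+2u+2\sqrt{-2}\,v&-\frac12(4K_2)^{n+1}y^{(n)}\\
G&[f_{4,1,1},f_{0,3,3}]&4&1+6u+2\sqrt{-3}\,v&-(\sqrt3K_3)^{n+1}y^{(n)}\\
H&[f_{2,2,2},f_{2,2,2}]&2&1+i+6u+6iv&-K_1^{n+1}y^{(n)}\\ \hline
\end{array}
\]
In the last column, $y(z)$ is respectively $\ds z$ at $K/2$, $\cs z$ at $K$, $\ds z$ at $K/3$, and $(1-i)\ds((1-i)z)$ at $K/3$. The moduli are $1/\sqrt2$, $\sqrt2-1$, $k_0=\cos\frac\pi{12}$ and $1/\sqrt2$.

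For the modulus $k_0$, the trisection equation $k_0^2\sigma^4-2k_0^2\sigma^3+2\sigma-1=0$ gives $\sigma=\sn(K/3)=\sqrt3-1$ and $\cn(2K/3)=1-\sigma$. For $H$, the function $\wp=y^2$ satisfies $\wp'^2=4\wp^3+4\wp$, and $\wp(K/3)$ is the reciprocal of the positive root of the 3-division polynomial $3\wp^4+6\wp^2-1$. The differential equations and the values at the four points are therefore
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
A:&y'^2=y^4-\frac14,&y=-y'=\sqrt{\varepsilon/2},\\
B:&y'^2=(y^2+1)(y^2+2/\varepsilon),\quad&y=0,\ \ y'=-\sqrt{2/\varepsilon},\\
G:&y'^2=y^4+\frac{\sqrt3}2y^2-\frac1{16},&y=k_0,\ \ y'=-3^{1/4}k_0,\\
H:&y'^2=y^4+1,&y=(3+2\sqrt3)^{1/4},\ \ y'=-1-\sqrt3.
\end{array}
\]
If $y'^2=y^4+\lambda y^2+\nu$, then
\[
(y^r)''=r(r+1)y^{r+2}+r^2\lambda y^r+r(r-1)\nu y^{r-2}.
\]
Repeated use of this rule gives, at the same points,
\[
\renewcommand{\arraystretch}{1.3}
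\begin{array}{ll}
A:&y'''=6y^2y',\qquad y^{(7)}=126(27+20\sqrt2)y^2y',\\
B:&y'''=(2\sqrt2-1)y',\qquad y^{(7)}=35(37-22\sqrt2)y',\\
G:&y^{(11)}=2475(16659+9619\sqrt3)y',\\
H:&y^{(11)}=199584(4631+2680\sqrt3)y^2y'.
\end{array}
\]
Up to scalars, $A$ and $B$ arise from $U_3$ and $V_3$ by a permutation of indices. Likewise $G$ and $H$ arise from $V_2$ and $U_2$ by a permutation and Landen's transformation. Section \ref{s-exp} and a comparison of the first two coefficients now give
\begin{gather*}
f_{3,54,3}=\frac{A+B}2,\qquad f_{27,6,27}=\frac{B-A}{128}\qquad(n=3),\\
f_{27,54,27}=\frac{B-A}{25088}\quad(n=7),\qquad f_{52,52,52}=\frac{G-H}{16308864}\quad(n=11).
\end{gather*}
Applying $\cM$ proves \eqref{n3a}, \eqref{n3b}, \eqref{n7} and \eqref{n11}.

For \eqref{n5}, take $s=4$ and $x=2+\sqrt{-3}+6u+2\sqrt{-3}\,v$. Then $g$ is a multiple of $[f_{16,1,1},f_{12,3,3}]_7$, and Section \ref{s-exp} gives $g=-360\sqrt{-3}\,f_{28,28,28}$. Since $\ds(z-iK')=ik\cn z$, formula \eqref{lattice} with modulus $k_0$ yields
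\[
\cM(f_{28,28,28})=\frac{27K_3^6}{360\sqrt3}\,k_0\cn^{(5)}\Bigl(\frac{2K}3\Bigr)
=\frac{27K_3^6}{360\sqrt3}\cdot\frac{15\cdot3^{1/4}}{\sqrt2}(2-\sqrt3)^2.
\]

For \eqref{n2}, take $s=1$ and $x=2+\sqrt{-3}+12u+2\sqrt{-3}\,v$, so that $g=18\sqrt{-3}\,f_{7,13,28}$. The modulus in \eqref{lattice} is now $k=2\sqrt{k_0}/(1+k_0)$. By Gauss's transformation,
\[
y(z):=2\sqrt{k_0}\,\cn\bigl((1+k_0)z,k\bigr)=\frac{2\sqrt{k_0}\,\cn(z,k_0)\dn(z,k_0)}{1+k_0\sn^2(z,k_0)},
\]
and \eqref{lattice} gives $\cM(f_{7,13,28})=\frac43K_3^3\,y''$ at $z=K(k_0)/3$. There $y^2=(3\sqrt2-2\sqrt3)/2$, and
\[
y''=(6k_0-1-k_0^2-2y^2)y=\tfrac{\sqrt3}4\bigl(7+6\sqrt2-2\sqrt3-2\sqrt6\bigr)y.
\]
This proves \eqref{n2}.
\end{proof}

\begin{example}
The same computation recovers Wan's integral. We have
\[
f_{12,24,24}=-\frac1{16}\sum_{r,l\text{ odd}}(r+il)^4X^{6(r^2+l^2)}.
\]
With $\wp=\ds^2$ for the modulus $1/\sqrt2$, this gives
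\[
\int_0^1K'^3\,\d k=-4K_1^4\,\wp''(K_1+iK_1)=2K_1^4,
\]
which is the first formula in \eqref{rwz}.\qede
\end{example}

Some entries of the table propagate to arbitrarily large exponents, where the attached form has a pole at the third cusp.

\begin{theorem}\label{families}
Let $m$ be a positive integer congruent to $1,2,3,4$ or $5$ modulo $24$, and let $D=6,3,2,3,6$ respectively. For $0\le j\le3$,
\[
\int_0^1k^{m/12-1}k'^{\,m/12-2}K^{3-j}K'^j\,\d k\ \in\ \overline{\Q}\,K_1^4+\overline{\Q}\,K_D^4.
\]
\end{theorem}

\begin{proof}
Write $g_m=f_{m,m,60-2m}$. The form $f_{m,m,-36-2m}$ has weight $-3$. By Bol's identity, $(X\,\d/\d X)^4f_{m,m,-36-2m}$ transforms like $g_m$ under $\Gamma(2)$ and $S$, and its order at the third cusp is exactly $-36-2m$. Its quotient by $g_m$ is therefore a polynomial of degree exactly 2 in the Hauptmodul $f_{24,24,-48}=k^2k'^2/16$. Hence
\[
(X\,\d/\d X)^4f_{m,m,-36-2m}=r_0g_m+r_1g_{m+24}+r_2g_{m+48},
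\]
with rational $r_i$ and $r_2\ne0$. Integrate against $y^j$ along $\tau=iy$. The left side gives zero by parts, since $m>0$ ensures exponential decay at both ends. Theorem \ref{gamma} covers the first two values of $m$ in each class, and induction completes the proof.
\end{proof}

\section{Even weights and conclusion}

Rogers, Wan and Zucker noticed that Gamma evaluations seem to be scarce in even weight, and asked for an explanation. For monomial moments, Theorem \ref{main} accounts for this at the level of theta series. No product $f_{a,b,c}$ of even weight $w\ge6$ is of theta type, and only three triples occur in weight 4. The reason appears in Section \ref{s-proof}: a single field cannot produce an even weight above 4, and two fields can share a character only when the weight is odd. The weight 4 examples of \cite{rwz} correspond to the triple $(12,12,24)$, which is not in the table.

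Two questions remain open.

\begin{enumerate}
\item Theorem \ref{main} classifies theta expansions. It does not prove that the remaining moments have no expression in Gamma values, which is a transcendence problem. Theorem \ref{families} shows that such expressions do occur outside the table when $c<0$. Can one occur when $n\ge3$ and $a,b,c$ are positive rational numbers?

\item For which triples with $c<0$ does $f_{a,b,c}$ differ from a form of theta type by an $(n+1)$st derivative of a weakly holomorphic form of weight $-n$? The proof of Theorem \ref{families} gives five infinite families, but we have no complete list.
\end{enumerate}

\end{document}
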